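\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\myparagraph}[1]{\vspace*{.3em}\noindent\textbf{#1}\;}
\spnewtheorem{rmk}[theorem]{Remark}{\bfseries}{\upshape}

\begin{document}
\title{Correctness and Termination of Lattice-Theoretic PDR
  by Limit Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Correctness and Termination of LT-PDR by Limit Frames}
\institute{}
\maketitle

\begin{abstract}
We give a short proof that \emph{LT-PDR}, the lattice-theoretic property
directed reachability algorithm of Kori, Urabe, Katsumata, Suenaga and
Hasuo, is sound, and that it terminates under their hypotheses. We attach
to each run one chain of \emph{limit frames}, whose main property takes one
line to check. For a run that answers `True' this chain contains the
inductive invariant, and for an infinite run it refutes the hypotheses for
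termination. The same argument tells exactly when LT-PDR can diverge on a
well-founded lattice.

\keywords{property directed reachability analysis \and lattice theory
  \and fixed point theory \and soundness \and termination}
\end{abstract}

\section{Introduction}

\emph{Property directed reachability (PDR)}~\cite{Bradley11,EenMB11} checks
safety by searching for an inductive invariant and for a counterexample at
the same time. Kori et al.~\cite{LTPDR} lifted it to an algorithm,
\emph{LT-PDR}, for the problem $\mu F\le^{?}\alpha$ in an arbitrary complete
lattice. Their main theorem is that both answers of LT-PDR are
correct~\cite[Thm.~3.22]{LTPDR}. It comes with a termination
result~\cite[Prop.~3.23]{LTPDR}. In this paper we reprove both at full
strength, for the unmodified algorithm. We rely on nothing but the
Knaster--Tarski and Kleene theorems.

\myparagraph{Preview of the Proof}
The proofs that we know for PDR-like algorithms proceed configuration by
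configuration. Soundness comes from a list of invariants, which are shown
to be preserved together by each rule. Termination comes from a progress
argument, followed by separate treatments of safe and unsafe instances.

We look at a whole run at once. Let $Y_j$ be the meet of everything that the
run \emph{ever} learns at level $j$ or higher. An element $x$ is learned at
level $k$ only after passing the test $F(X_{k-1}\wedge x)\le x$ against the
current frame $X_{k-1}$. For $j<k$, the element $Y_j$ lies below both
$X_{k-1}$ and $x$, so $FY_j\le x$. Hence
\[
  FY_j\le Y_{j+1}.
\]
This step assumes no such inequality for earlier configurations, and it does
not matter whether the run is finite. The single chain $Y$ therefore serves
for the answer `True' and for both cases of termination. We need no joint
preservation of invariants, no ranking of configurations, and none of the
lattices of chains or Galois connections of~\cite{LTPDR}.

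The ingredients have precedents. Viewing a frame as the conjunction of the
clauses of its level or higher is due to Bradley~\cite{Bradley11} and
E\'en et al.~\cite{EenMB11}. Limits of frames occur
in~\cite[Thm.~3.7 and 3.12]{LTPDR}, where they inherit their properties
from the invariants of finite configurations. Our contribution is to reverse
this order: the limit is easier to treat directly, and finite configurations
are a special case of it. The argument for the answer `False' is already
short in~\cite{LTPDR}, and we keep it. Appendix~\ref{app:related} has a closer
comparison, including with~\cite{Kloos13,Adjoint23}.

\myparagraph{Preliminaries}
A poset is \emph{well-founded} if it has no infinite strictly decreasing
sequence. An \emph{$\omega$-chain} is a sequence $x_0\le x_1\le\cdots$. A map
on a complete lattice is \emph{$\omega$-continuous} if it is monotone and
preserves joins of $\omega$-chains. The empty meet is $\top$.

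\section{Least Fixed Points in Complete Lattices}

Throughout, $L$ is a complete lattice, $F\colon L\to L$ is
$\omega$-continuous, and $\alpha\in L$. These are the classical facts that we
use.

\begin{theorem}\label{thm:fix}
The map $F$ has a least fixed point $\mu F$, and the following hold.
\begin{enumerate}
\item (Knaster--Tarski~\cite{Tarski55}) If $Fx\le x$ then $\mu F\le x$.
\item (Kleene, see e.g.~\cite{Baranga91})
  $\mu F=\bigvee_{j\in\mathbb N}F^j\bot$. \qed
\end{enumerate}
\end{theorem}

LT-PDR returns one of the following certificates with its answer.

\begin{definition}[certificates~\cite{LTPDR}]
A \emph{conclusive KT sequence} is a chain $X_0\le\dots\le X_{n-1}$, $n\ge2$,
such that $X_{n-2}\le\alpha$, $FX_j\le X_{j+1}$ for all $j<n-1$, and
$X_{j+1}\le X_j$ for some $j<n-1$.
A \emph{conclusive Kleene sequence} is a sequence $(C_0,\dots,C_{n-1})$ such
that $C_0=\bot$, $C_{j+1}\le FC_j$ for all $j<n-1$, and
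$C_{n-1}\not\le\alpha$.
\end{definition}

\section{Analysis of LT-PDR by Limit Frames}

We recall the algorithm, examine its positive side (\S\ref{sec:pos}) and its
negative side (\S\ref{sec:neg}), and then derive the main results
(\S\ref{sec:main}).

\begin{definition}[LT-PDR {\cite[Alg.~3]{LTPDR}}]\label{def:alg}
A configuration $(X;C)$ consists of \emph{frames} $X=(X_0,\dots,X_{n-1})$ and
a stack of \emph{obligations} $C=(C_i,\dots,C_{n-1})$. The top of the stack
is $C_i$, and the stack is empty when $i=n$. Initially $X=(\bot,F\bot)$ and
$C$ is empty. To \emph{learn $(x,k)$} is to replace $X_j$ by $X_j\wedge x$
for $2\le j\le k$. Each step applies one of the following rules.
\begin{description}
\item[Valid] When $X_{j+1}\le X_j$ for some $j<n-1$: answer `True' with $X$.
\item[Unfold] When $X_{n-1}\le\alpha$: create a new last frame $\top$ and
  empty the stack.
\item[Induction] When $2\le k\le n-1$, $X_k\not\le x$ and
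  $F(X_{k-1}\wedge x)\le x$: learn $(x,k)$.
\item[Candidate] When $C$ is empty and $X_{n-1}\not\le\alpha$: push some
  $C_{n-1}\le X_{n-1}$ with $C_{n-1}\not\le\alpha$.
\item[Model] When $C_1$ is defined: answer `False' with
  $(\bot,C_1,\dots,C_{n-1})$.
\item[Decide] When $C_i\le FX_{i-1}$: push some $C_{i-1}\le X_{i-1}$ with
  $C_i\le FC_{i-1}$.
\item[Conflict] When $C_i\not\le FX_{i-1}$: pick $x$ with $C_i\not\le x$ and
  $F(X_{i-1}\wedge x)\le x$, learn $(x,i)$, and pop $C_i$.
\end{description}
The last two rules presuppose $1\le i\le n-1$. A \emph{run} is a finite or
infinite sequence of steps from the initial configuration. An answer ends
the run.
\end{definition}

\subsection{The Positive Side: Limit Frames}\label{sec:pos}

Fix a run. We count $(\bot,0)$ and $(F\bot,1)$ as learned at its start.
Every learned pair $(x,k)$ with $k\ge1$ then satisfies
\begin{equation}\label{eq:test}
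  F(X_{k-1}\wedge x)\le x
  \qquad\text{at the moment when it is learned.}
\end{equation}
For $(F\bot,1)$ this holds because $X_0=\bot$. For the other pairs it is a
condition of \textbf{Induction} and \textbf{Conflict}.

\begin{definition}[limit frames]
For $j\in\mathbb N$, let
\[
  Y_j\;:=\;\bigwedge\{\,x\mid
    (x,k)\text{ is learned somewhere in the run, and }k\ge j\,\}.
\]
\end{definition}

The name is justified as follows. At any moment, $X_j$ is the same meet taken
over the pairs learned so far. For $j\ge2$ this is what the rules prescribe:
$X_j$ is created as $\top$ before any pair with $k\ge j$ is learned, and is
then met with exactly those pairs. For $X_0=\bot$ it is clear. For
$X_1=F\bot$ it holds because~\eqref{eq:test} implies $F\bot\le x$. Thus
\begin{equation}\label{eq:limit}
  \text{once created, $X_j$ only decreases, and $Y_j$ is the meet of its
  values.}
\end{equation}

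\begin{lemma}\label{lem:pos}
For every $j$ we have $Y_j\le Y_{j+1}$ and $FY_j\le Y_{j+1}$. If the frame
$X_{j+1}$ ever exists, then $Y_j\le\alpha$.
\end{lemma}
\begin{proof}
We have $Y_j\le Y_{j+1}$ because $Y_j$ is a meet over a larger set. Let
$(x,k)$ be learned with $k\ge j+1$, and let $X_{k-1}$ be the frame
in~\eqref{eq:test}. Then $Y_j\le x$ and $Y_j\le Y_{k-1}\le X_{k-1}$, so
\[
  FY_j\le F(X_{k-1}\wedge x)\le x .
\]
Taking the meet over all such pairs gives $FY_j\le Y_{j+1}$. Finally,
$Y_0=\bot\le\alpha$; and for $j\ge1$, \textbf{Unfold} creates $X_{j+1}$ only
when $X_j\le\alpha$, whence $Y_j\le\alpha$. \qed
\end{proof}

\subsection{The Negative Side: Obligations}\label{sec:neg}

\begin{lemma}\label{lem:neg}
Whenever $C_1$ is defined, $(\bot,C_1,\dots,C_{n-1})$ is a conclusive Kleene
sequence.
\end{lemma}
\begin{proof}
Obligations are never edited, and $n$ changes only when the stack is emptied.
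So $C_{n-1}$ was pushed by \textbf{Candidate}, giving
$C_{n-1}\not\le\alpha$. Each other $C_j$ was pushed by \textbf{Decide} onto
the present $C_{j+1}$, giving $C_{j+1}\le FC_j$. Whichever rule pushed $C_1$
required $C_1\le X_1=F\bot$. \qed
\end{proof}

\subsection{Both Sides Together: Correctness and Termination}
\label{sec:main}

\begin{theorem}[correctness {\cite[Thm.~3.22]{LTPDR}}]\label{thm:sound}
The answer `True' implies $\mu F\le\alpha$, and the answer `False' implies
$\mu F\not\le\alpha$. The sequence returned with it is a conclusive KT
sequence or a conclusive Kleene sequence, respectively.
\end{theorem}
\begin{proof}
(`True') The run is finite, so by~\eqref{eq:limit} its last frames are
$(Y_0,\dots,Y_{n-1})$. Lem.~\ref{lem:pos} and the condition of \textbf{Valid}
show that they form a conclusive KT sequence, with
$FY_j\le Y_{j+1}\le Y_j\le\alpha$ for some $j$. By Knaster--Tarski,
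$\mu F\le Y_j\le\alpha$.

(`False') By Lem.~\ref{lem:neg}, the returned sequence is a conclusive Kleene
sequence. So $C_{n-1}\le FC_{n-2}\le\dots\le F^{n-1}\bot\le\mu F$, while
$C_{n-1}\not\le\alpha$. \qed
\end{proof}

A run that has not answered can always be continued, by the canonical choices
of~\cite{LTPDR}. If the stack is empty, use \textbf{Unfold}, or
\textbf{Candidate} with $C_{n-1}:=X_{n-1}$. If $C_1$ is defined, use
\textbf{Model}. Otherwise use \textbf{Decide} with $C_{i-1}:=X_{i-1}$, or
\textbf{Conflict} with $x:=FX_{i-1}$. For termination it therefore suffices
to exclude infinite runs.

\begin{proposition}[termination {\cite[Prop.~3.23]{LTPDR}}]\label{prop:term}
Assume that
\begin{enumerate}
\item\label{c:eager} \textbf{Valid} or \textbf{Model} is applied as soon as
  one of them is applicable;
\item\label{c:wf} $L$ is well-founded; and
\item\label{c:ab} either (a) $\mu F\le\alpha$ and no strictly increasing
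  $\omega$-chain lies below $\alpha$, or (b) $\mu F\not\le\alpha$.
\end{enumerate}
Then every run is finite, however the rules and their parameters are chosen.
\end{proposition}
\begin{proof}
Consider an infinite run. By~\eqref{eq:limit} and well-foundedness, each
frame $X_j$ that is created eventually stays equal to $Y_j$.

Suppose that only finitely many frames are created. From some moment on,
\textbf{Unfold} is not applied and $X_j=Y_j$ for all $j<n$. Any pair $(x,k)$
learned after that moment satisfies $X_k=Y_k\le x$. This rules out
\textbf{Induction}, so each remaining step is a push or a pop. It also rules
out a pop directly after a push: the push gives $C_i\le X_i$, so
\textbf{Conflict} would have $C_i\le X_i\le x$. The run thus ends in
infinitely many consecutive pops or infinitely many consecutive pushes. Both
are impossible, as the height of the stack lies between $0$ and $n$.

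Hence all frames are created, and Lem.~\ref{lem:pos} yields
$F^j\bot\le Y_j\le\alpha$ for all $j$, by induction on $j$. By Kleene's
theorem $\mu F\le\alpha$, so (b) fails. Moreover $Y_j<Y_{j+1}$ for all $j$,
since otherwise \textbf{Valid} would become applicable once $X_j$ and
$X_{j+1}$ had settled. So (a) fails too. \qed
\end{proof}

\begin{rmk}[what the proofs use]
Thm.~\ref{thm:sound} needs only the monotonicity of $F$; continuity enters
once, to exclude case~(b). Termination needs no priority for \textbf{Model},
and in case~(b) none for \textbf{Valid}. In case~(a) the assumption
$\mu F\le\alpha$ is not used. Both results also hold without the rule
\textbf{Induction}, since dropping it only removes runs and we did not need
it to continue a run.
\end{rmk}

The chain $Y$ found in the last proof is the only obstruction to termination.
The following complement is not needed for the results above; its proof is in
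Appendix~\ref{app:proof}.

\begin{proposition}[divergence]\label{prop:div}
Let $L$ be well-founded. An infinite run obeying Cond.~\ref{c:eager} of
Prop.~\ref{prop:term} exists if and only if there is a chain
$Z_0<Z_1<\cdots$ with $Z_0=\bot$, $Z_1=F\bot$, and
$FZ_j\le Z_{j+1}\le\alpha$ for all $j$. \qed
\end{proposition}

\section{Conclusions and Future Work}

We have derived the correctness and termination of LT-PDR from one lemma on
the limit frames of a run and one observation on its stack. The lemma uses
only the test~\eqref{eq:test} and the condition of \textbf{Unfold}, so it is
independent of how obligations are managed. The termination argument does use
the stack discipline. Adapting it to variants that keep a queue of
obligations and reschedule them~\cite{EenMB11} is left for future work.

\appendix

\section{Further Comparison with Earlier Proofs}\label{app:related}

\myparagraph{The Original Proof}
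In~\cite{LTPDR}, soundness rests on the preservation of KT and Kleene
sequences by every rule (Lem.~3.21). That lemma is proved with adjunctions
between lattices of chains and a lifting theorem of Hermida and
Jacobs~\cite{HermidaJ98}. The answer `True' is then justified through
infinite witnesses (Prop.~3.8 and Thm.~3.4). Termination treats (a) and (b)
separately, the latter through Prop.~3.17 and Lem.~3.18--3.19. Two steps of
the termination proof are stated there without details: that only finitely
many steps separate two applications of \textbf{Unfold}, and that in case~(a)
\textbf{Unfold} is applied only finitely often. For the second, the proof of
Thm.~3.12 gives an argument by limits of frames for the positive fragment of
the algorithm. The last two sentences of our proof of Prop.~\ref{prop:term}
are a shortened form of that argument.

\myparagraph{Proofs by Invariants}
The presentation of PDR by rules goes back to Hoder and
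Bj{\o}rner~\cite{HoderB12}. For such a rule system over well-structured
transition systems, Kloos et al.~\cite{Kloos13} prove soundness from four
invariants on frames and one on obligations. They show that an infinite run
unfolds infinitely often by means of a well-founded order on configurations,
and then treat safe and unsafe instances in turn. The second paragraph of our
proof of Prop.~\ref{prop:term} establishes the counterpart of that
intermediate statement.

The closest later work is AdjointPDR~\cite{Adjoint23}, whose lower-set
version simulates LT-PDR. Its soundness is also proved through a list of
invariants. It is shown not to loop, and to terminate on unsafe instances for
a class of heuristics.

\myparagraph{Two Shortcuts That Fail}
One might hope to prove Prop.~\ref{prop:term} by transferring the usual
termination arguments. Neither of them applies as it stands.

The first is to rank configurations by their frames, and then by the index of
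the top obligation, as in~\cite{Kloos13}. This needs \textbf{Conflict} to
lower a frame. In~\cite{Kloos13}, \textbf{Induction} requires that no
obligation be pending, and AdjointPDR has no such rule. In LT-PDR, however,
\textbf{Induction} can make a pending obligation obsolete. Take
$L=\{0<1<2<3\}$, $Fy=\min(y+1,2)$ and $\alpha=2$. Applying \textbf{Unfold},
\textbf{Candidate}, \textbf{Induction} and \textbf{Conflict} gives the run
\[
  (0,1;)\to(0,1,3;)\to(0,1,3;3)\to(0,1,2;3)\to(0,1,2;),
\]
whose last step raises that rank. Our proof is unaffected, because it
examines only a pop that directly follows a push.

The second is to bound the number of frames by the height of the lattice, as
one does for finite systems~\cite{Bradley11,EenMB11}. Let $L$ consist of
elements $\bot<a<\top$ together with mutually incomparable finite chains, one
of each length, placed between $a$ and $\top$. Let $F$ be constantly $a$, and
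let $\alpha=\top$. Then $L$ is well-founded and (a) holds. Yet the
construction in Appendix~\ref{app:proof}, followed along one of the finite
chains, gives runs that obey Cond.~\ref{c:eager} and have arbitrarily many
frames.

\section{Omitted Proof}\label{app:proof}

\subsection{Proof of Prop.~\ref{prop:div}}
\begin{proof}
($\Rightarrow$): Take $Z:=Y$. We have $Y_0=\bot$ and $Y_1=F\bot$
by~\eqref{eq:limit}. The other properties follow from Lem.~\ref{lem:pos} and
the proof of Prop.~\ref{prop:term}, which derives them from
Cond.~\ref{c:eager}--\ref{c:wf} alone.

($\Leftarrow$): Suppose that the frames are $(Z_0,\dots,Z_{n-1})$ and the
stack is empty, as is the case initially with $n=2$. Since
$Z_{n-1}\le\alpha$, we may apply \textbf{Unfold}. We may then learn $(Z_n,n)$
by \textbf{Induction}, because $Z_n<Z_{n+1}\le\top$ and
$F(Z_{n-1}\wedge Z_n)=FZ_{n-1}\le Z_n$. The frames become
$(Z_0,\dots,Z_n)$, and we repeat. Throughout, the frames are strictly
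increasing and the stack is empty, so neither \textbf{Valid} nor
\textbf{Model} is ever applicable. \qed
\end{proof}

\end{document}
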